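\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\slashed{D}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
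\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Resonances and local invariants of Lorentzian Dirac operators]{Resonances and local invariants of Lorentzian Dirac operators from one weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operators, wave equation, escape functions, spectral zeta functions}

\begin{abstract}
We give a short proof of the results of Dang, Vasy and Wrochna on the resolvent and the spectral zeta density of $P=-\D^2$, where $\D$ is a Lorentzian Dirac operator on a small perturbation of Minkowski space. The global analysis is one application of G{\aa}rding's inequality in the ordinary scattering calculus. The local analysis is one integral in proper time. We also show by an example that their assertion on the $L^2$ spectrum needs a decay assumption on $P-P^*$, and we prove it under that assumption.
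\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main result}
On non-trapping asymptotically Minkowski spacetimes the wave operator is essentially self-adjoint \cite{Vasy,NT}, and the scalar curvature appears as a residue of its complex powers \cite{DW}. A Lorentzian Dirac operator $\D$ is symmetric only for an indefinite form. With respect to a positive scalar product, $P=-\D^2$ therefore has a skew-adjoint part of first order, and the spectral theorem is not available.

Dang--Vasy--Wrochna \cite[Thms.~1.1 and 1.2]{DVW} treat this problem on what they call small perturbations of (generalized) Minkowski space. In the notation of the scattering calculus, they assume $P-P^*\in\Psi^{1,-1}$ and one of the following \cite[Def.~5.3]{DVW}:
\begin{enumerate}
\item $P$ is non-trapping on the null cone, and $P-P^*\in\Psi^{1,-1-\delta}$ for some $\delta>0$;
\item $P$ is sufficiently close in $\Psi^{2,0}$ to an operator $P_0$ with the properties in (1).
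\end{enumerate}
In case (1) we put $P_0=P$. We work under the same assumptions, recalled in \S\ref{ss:dyn} and \S\ref{ss:dirac}. We write $\cS$ for the Schwartz sections of the Clifford module $E\to M$.

\begin{theorem}[cf.~Theorems \ref{thm:res} and \ref{thm:L2}]\label{thm1}
Let $P=-\D^2$ satisfy \textup{(1)} or \textup{(2)}.
\begin{enumerate}
\item[(a)] Outside a discrete subset $\Res(P)$ of $\cc\setminus\rr$, and for $\Im z\neq0$, the operator $P-z$ is invertible on $\cS$ and on $\cS'$. The inverse is meromorphic in $\cc\setminus\rr$, with poles of finite multiplicity at $\Res(P)$, called resonances. For $z_0\in\Res(P)$, every solution $u\in\cS'$ of $Pu=z_0u$ belongs to $\cS$.
\item[(b)] If $P_0$ is the Minkowski operator, or more generally is non-trapping in all directions, then $\Res(P)$ lies in a strip $\{|\Im z|\le C\}$. For every $P_0$ it lies in a region $\{|\Im z|\le C\jb{z}^{1/2}\}$.
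\item[(c)] If $P-P^*\in\Psi^{1,-1-\delta}$ for some $\delta>0$, in particular in case \textup{(1)}, then the non-real spectrum of the $L^2$ closure of $P$ is $\Res(P)$.
\end{enumerate}
\end{theorem}

Part (a) and the accompanying bounds define $(P-i\varepsilon)^{-\alpha}$ by a contour integral, up to a smoothing operator of finite rank.

\begin{theorem}[cf.~Theorem \ref{thm:zeta}]\label{thm2}
Let $P=-\D^2$ satisfy \textup{(1)} or \textup{(2)}, let $n=\dim M$ be even, and let $\varepsilon>0$. For $\Re\alpha>\frac n2$ the kernel of $(P-i\varepsilon)^{-\alpha}$ can be restricted to the diagonal. The restriction continues meromorphically to $\cc$, with at most simple poles at $\frac n2,\frac n2-1,\dots,1$, and
\begin{equation}\label{eq:main}
\lim_{\varepsilon\to0^+}\res_{\alpha=\frac n2-1}\tr_E(P-i\varepsilon)^{-\alpha}(x,x)
=\frac{i}{(4\pi)^{\frac n2}\Gamma(\frac n2-1)}\Big(\frac{\rk(E)R_g(x)}{12}+\tr_E\mathbf F^E(x)\Big).
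\end{equation}
Here $R_g$ is the scalar curvature and $\mathbf F^E$ is the Clifford contraction of the twisting curvature.
\end{theorem}

The restriction is smooth near each point through which no null geodesic passes twice. For small perturbations of the Minkowski metric this is every point. In general it is a distribution in $x$, as in \cite{SK}.

These statements differ from those printed in \cite{DVW} in three respects. First, the conclusion of (c) is asserted there in case (2) as well. It is false in that generality.

\begin{theorem}[cf.~\S\ref{ss:counter}]\label{thm3}
In each dimension $n\geq2$ there are scattering metrics on $\overline{\rr^n}$, arbitrarily close to the Minkowski metric, for which the $L^2$ closure of $-\D^2$ on spinors has spectrum $\cc$.
\end{theorem}

Second, the right-hand side of the residue formula in \cite[Thm.~1.2]{DVW} is $-2$ times that of \eqref{eq:main}. The value \eqref{eq:main} is the one that results from the computation in their proof, and it agrees with \cite{SK}.

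Third, the strip in (b) is asserted in \cite{DVW} also for generalized reference geometries that are non-trapping only in null directions. For those we prove only the parabolic bound. This is the one assertion that we neither prove nor refute. The high energy elliptic estimates in \cite[\S4]{DVW} concern $z=\lambda/h^2$ with $\lambda$ in a compact subset of the upper half-plane. They thus cover sectors, and (b) excludes large resonances from a bigger region. Theorem \ref{thm2} does not need the strip.

\subsection{Idea of proofs, remarks}
The proof in \cite{DVW} establishes propagation and radial estimates in a blown-up scattering calculus, and then in a classical-semiclassical calculus with six orders. It deduces a uniform wavefront bound for the resolvent and combines this with the estimates of \cite{DW} on the Hadamard parametrix. The extension to other signatures by Sadat Kyaee \cite{SK} takes the Fredholm theory of \cite{DVW} as an input. We use none of these results, and no theorem on propagation of singularities. There are three ingredients.

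The first is a function $\tilde r$, comparable to the radius, which is strictly convex along null bicharacteristics. It is obtained by averaging, and its convexity is visibly stable under perturbations. It gives an explicit weight $W$ for which $-\Im(WPW^{-1})$ has positive symbol near the null cone. G{\aa}rding's inequality then yields both the Fredholm property and invertibility for large $\Im z$, since $z$ is just a constant in the quadratic form.

The second is the remark that for $\Im z\ne0$, half a derivative can be exchanged for half a power of decay, with no threshold condition. Our weights allow twice as much regularity as they lose in decay, so the resolvent preserves $\cS$. The inverses obtained from different weights therefore coincide. This takes over the role of the blown-up calculus.

The third is the Schwinger--DeWitt parametrix for $e^{-itP}$ \cite{DeWitt}, integrated over $0\le t\le1$. The residues are read off from $\int_0^1t^{\alpha+j-n/2-1}e^{-\varepsilon t}dt$. The error made by cutting off the parametrix is controlled by the same weighted estimate.

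Most of the tools have a history. The form of the weight is due to Doi \cite{Doi}; see \cite{Chihara,KPRV} for non-elliptic operators. The work closest to \S\ref{ss:est} is Taira's \cite{Taira}. For the self-adjoint wave operator on asymptotically Minkowski space, he combines a bounded weight of this form with ellipticity off the null cone, and he also proves that the resolvent preserves $\cS$. Conjugation by variable order weights built from flow averages is taken from Faure--Sj\"ostrand \cite{FS}, and variable decay orders were used for the wave operator by Vasy \cite{Vasy}. That the absence of closed bicharacteristics permits restriction to the diagonal was observed in this setting in \cite{SK}, where proper time also serves to compute the residues. The mechanism behind Theorem \ref{thm3} is the loss of derivatives known for Schr\"odinger equations with non-integrable imaginary first order terms \cite{Ichinose}.

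\subsection{Plan of the paper}
In \S\ref{s:est} we construct the weights and prove the estimate. In \S\ref{s:res} we deduce Theorem \ref{thm1} for a general class of operators. In \S\ref{s:dirac} we turn to Dirac operators and prove Theorems \ref{thm2} and \ref{thm3}.

\section{Weighted estimate in the scattering calculus}\label{s:est}

\subsection{Notation}
Let $M$ be a compact manifold with boundary, $M^\circ$ its interior, $\rho\le1$ a boundary defining function and $r=1/\rho$. We fix a scattering density, a Hermitian bundle $E\to M$, and a norm $|\xi|$ on the scattering cotangent bundle. The model is the radial compactification $\overline{\rr^n}$, with $r=\jb x$. The $L^2$ product is linear in the first slot, and $\Im A=(A-A^*)/2i$. Throughout, $\vartheta\in C^\infty(\rr)$ is non-decreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$.

We write $\Psi^{m,l}$ for the scattering pseudodifferential operators on $E$. In charts modelled on $\overline{\rr^n}$, their symbols $a\in S^{m,l}$ satisfy
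$|\partial_x^\beta\partial_\xi^\gamma a|\lesssim\jb{\xi}^{m-|\gamma|}\jb{x}^{l-|\beta|}$.
We take $\Op(1)=1$. The Sobolev space $H^{s,l}$, with norm $\|\cdot\|_{s,l}$, measures $s$ derivatives and $l$ powers of decay. Thus $\cS=\bigcap H^{s,l}$ and $\cS'=\bigcup H^{s,l}$.

Besides composition, adjoints, boundedness and interpolation, we use the following standard facts \cite{Melrose}, \cite[\S5.3]{Mini}, \cite[\S\S18.4--18.6]{Hor}.
\begin{enumerate}
\item[(C1)] If $A\in\Psi^{m,l}$ has scalar principal symbol $a$ and $B\in\Psi^{m',l'}$, then $[A,B]\in\Psi^{m+m'-1,l+l'-1}$, uniformly for bounded families. If $B$ also has a scalar principal symbol $b$, then $i[A,B]$ has principal symbol $H_ab$, where $H_a=\partial_\xi a\cdot\partial_x-\partial_xa\cdot\partial_\xi$.
\item[(C2)] (Sharp G{\aa}rding inequality.) If $A\in\Psi^{2m,2l}$ has a non-negative Hermitian principal symbol, then $\Re\jb{Av,v}\ge-C\|v\|^2_{m-\frac12,l-\frac12}$ for $v\in\cS$.
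\item[(C3)] The symbol calculus extends to variable orders, with an arbitrarily small loss in the orders of the remainders. A positive elliptic scalar symbol is the principal symbol of an operator which is invertible within the calculus.
\item[(C4)] The inclusion $H^{s,l}\subset H^{s',l'}$ is compact if $s>s'$ and $l>l'$. In particular, $L^2\cap H^{\frac12,-1}\subset H^{\frac1{10},-\frac15}$ embeds compactly in $H^{0,-\frac14}$.
\end{enumerate}
We also use the regularizers $J_\epsilon=\Op\big((1-\vartheta(\epsilon r))(1-\vartheta(\epsilon|\xi|))\big)$. They map $\cS'$ to $\cS$, are bounded in $\Psi^{0,0}$, and tend strongly to $1$ on each $H^{s,l}$ as $\epsilon\to0$.

\subsection{Non-trapping and convexity}\label{ss:dyn}
Let $\bS$ be the scattering cosphere bundle. It is a compact manifold with boundary, and $\bS^\circ$ denotes its part over $M^\circ$. We identify functions on $\bS$ with functions homogeneous of degree $0$ in $\xi$. Let $p$ be real, homogeneous of degree $2$ in $\xi$, and such that $|\xi|^{-2}p\in C^\infty(\bS)$. Then
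\[
V=r|\xi|^{-1}H_p
\]
induces a smooth vector field on $\bS$, tangent to the boundary. Its flow $\Phi_t$ preserves $\Sigma=\{p=0\}\subset\bS$. The functions $b=V\log r$ and $b_\infty=V\log|\xi|$ are smooth on $\bS$.

\begin{definition}\label{def:nt}
Let $\Xi=\Sigma$ or $\Xi=\bS$. We say that $p$ is \emph{non-trapping on $\Xi$} if there are compact sets $L_\pm\subset\Xi\cap\partial\bS$ such that:
\begin{enumerate}
\item[(i)] $\pm b>0$ and $b_\infty=0$ on $L_\pm$;
\item[(ii)] $L_\pm$ has arbitrarily small open neighborhoods $U_\pm$ in $\Xi$ with $\Phi_{\pm t}(U_\pm)\subset U_\pm$ for $t\ge0$;
\item[(iii)] each orbit in $\Xi$ tends to $L_+$ as $t\to+\infty$ or to $L_-$ as $t\to-\infty$.
\end{enumerate}
For $\Xi=\bS$ we say \emph{non-trapping in all directions}.
\end{definition}

The non-trapping condition of \cite[\S2.5 and Def.~3.1]{DVW} implies this one with $\Xi=\Sigma$. Their conditions c) and d) on sinks and sources give (i). If $\rho_\pm$ is their quadratic defining function of $L_\pm$, then b) and c) give $\mp V(\rho_\pm+C\rho)\ge0$ near $L_\pm$ in $\Sigma$ for large $C$, so sublevel sets give (ii). Their global condition then gives (iii), because by (ii) no orbit can run from $L_+$ to $L_-$.

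\begin{example}\label{ex:mink}
For the Minkowski symbol, $b=x\cdot\partial_\xi p/(\jb x|\xi|)\in[-2,2]$ satisfies $Vb=4-b^2$, and $b_\infty=0$. So it is non-trapping in all directions, with $L_\pm=\{b=\pm2\}$.
\end{example}

The next lemma is the only place where Definition \ref{def:nt} is used.

\begin{lemma}\label{lem:convex}
Let $p_0$ be non-trapping on its zero set, or in all directions. There are $c>0$ and functions $\tilde r\ge1$, $\Lambda\ge|\xi|$, with $\log(\tilde r/r)$ and $\log(\Lambda/|\xi|)$ in $C^\infty(\bS)$, such that for all $p$ sufficiently close to $p_0$ in the $S^{2,0}$ seminorms on $|\xi|\geq1$,
\begin{equation}\label{eq:convex}
V^2\tilde r\ge2c^2\tilde r,\qquad|V\log\Lambda|\le c/16
\end{equation}
on a neighborhood of $\Sigma$. In the second case \eqref{eq:convex} holds on all of $\bS$.
\end{lemma}

\begin{proof}
The functions $V^2\tilde r/\tilde r$ and $V\log\Lambda$ are continuous on $\bS$ and depend continuously on $p$. Moreover, $\Sigma$ lies in any prescribed neighborhood of $\{p_0=0\}$ if $p$ is close to $p_0$. So it suffices to obtain strict inequalities on $\Xi$ for $p=p_0$.

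Choose $U_\pm$ as in (ii), with $\pm b\ge\beta>0$ on $U_\pm$. The open sets $\Phi_{-t}(U_+)\cup\Phi_t(U_-)$ increase with $t$ and cover $\Xi$. By compactness there is $t_0$ such that
\begin{equation}\label{eq:t0}
\text{for each }q\in\Xi,\qquad\Phi_{t_0}q\in U_+\quad\text{or}\quad\Phi_{-t_0}q\in U_-.
\end{equation}
The ratio $(r\circ\Phi_t)/r=\exp\int_0^tb\circ\Phi_\tau\,d\tau$ is smooth on $\bS$. For large $t_1\ge1$, \eqref{eq:t0} shows that at each point of $\Xi$ it is at least $3$ for $t=t_1$ or for $t=-t_1$. Put
\[
\tilde r=\int_{-t_1}^{t_1}(t_1-|t|)\,r\circ\Phi_t\,dt.
\]
Then $V^2\tilde r=r\circ\Phi_{t_1}+r\circ\Phi_{-t_1}-2r\ge r$ on $\Xi$, which gives $c$.

Now shrink $U_\pm$ so that $|b_\infty|\le c/32$ there, and enlarge $t_0$ accordingly. By \eqref{eq:t0} and (ii), an orbit in $\Xi$ spends time at most $2t_0$ outside $U_+\cup U_-$. Put
$\log\Lambda=\log|\xi|+\int_0^{t_2}(1-t/t_2)\,b_\infty\circ\Phi_t\,dt+C$.
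Then $V\log\Lambda=t_2^{-1}\int_0^{t_2}b_\infty\circ\Phi_t\,dt$, which has modulus less than $c/16$ on $\Xi$ for large $t_2$. Finally take $C$ so large that $\Lambda\ge|\xi|$.
\end{proof}

From now on we assume the following.

\begin{hypothesis}\label{hyp}
The symbol $p$ is as in Lemma \ref{lem:convex}, and $P\in\Psi^{2,0}$ satisfies $P-\Op(\vartheta(|\xi|)p)\in\Psi^{1,0}$ and $\Im P\in\Psi^{1,-1}$.
\end{hypothesis}

The hypothesis is preserved by $P\mapsto-P$ and $P\mapsto P^*$. With $h=V\log\tilde r\in C^\infty(\bS)$, the first inequality in \eqref{eq:convex} reads
\begin{equation}\label{eq:riccati}
Vh\ge2c^2-h^2.
\end{equation}
Along an orbit in $\Sigma\cap\bS^\circ$ we have $V^2\tilde r\ge2c^2$. Hence $\tilde r\to\infty$ in both time directions, and \emph{no such orbit is periodic}.

\subsection{Weights}
Let $\chi$ be smooth, odd and non-decreasing, with $\chi(t)=t$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then $\chi'(t)+t\chi(t)\ge\frac14$. Put $\ell=-\chi(h/c)$. Wherever \eqref{eq:convex} holds, \eqref{eq:riccati} gives
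\begin{equation}\label{eq:ell}
-V\ell\ge c\chi'(h/c)\ge0,\qquad-V\ell-\ell h\ge c/4.
\end{equation}
Our weights are $e^\phi$, where
\begin{equation}\label{eq:phi}
\phi=\vartheta(|\xi|)\big(s\log\Lambda+\sigma\ell I_\delta\big),\qquad I_\delta=1+\int_1^{\tilde r}\frac{dt}{t^{1+\delta}}.
\end{equation}
Here $\sigma>0$ is a constant, and we allow two kinds of data.
\begin{enumerate}
\item[(A)] $\delta=0$, and $s\in C^\infty(\bS)$ satisfies $|s|\le2\sigma$ and $Vs\le0$ near $\Sigma$. Then $e^\phi$ is elliptic of variable order $(\vartheta s,\vartheta\sigma\ell)$.
\item[(B)] $s=0$, and $0<\delta\le1$ is such that $\Im P\in\Psi^{1,-1-\delta}$. Then $e^\phi$ is elliptic in $S^{0,0}$.
\end{enumerate}
Since $VI_\delta=\tilde r^{-\delta}h$ and $I_\delta\ge\tilde r^{-\delta}$, \eqref{eq:ell} gives $-V(\ell I_\delta)\ge\frac c4\tilde r^{-\delta}$. In case (A) we also have $-V(s\log\Lambda)\ge-\sigma c/8$ near $\Sigma$ for $|\xi|\ge1$. So in both cases $-V\phi\ge\frac{\sigma c}8\tilde r^{-\delta}$ there.

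Let $\tilde p\in S^{1,-1-\delta}$ be a Hermitian principal symbol of $\Im P$. We always take $\sigma$ so large that
\begin{equation}\label{eq:pos}
-H_p\phi-\tilde p\ge\jb\xi r^{-1-\delta}\qquad\text{for }|\xi|\ge1\text{ in a conic neighborhood }\mathcal O\text{ of }\Sigma.
\end{equation}
The lower bound on $\sigma$ needed here does not depend on $s$. If $s$ is constant and $p_0$ is non-trapping in all directions, then $\mathcal O$ can be taken to be the whole space.

By (C3) there is an invertible $W$ with principal symbol $e^\phi$. Set $P_W=WPW^{-1}=P+[W,P]W^{-1}$. Differentiating $e^\phi$ costs only logarithms, so (C1) and (C3) give, for every $\epsilon>0$,
\begin{equation}\label{eq:conj}
P_W-P-i\Op(H_p\phi)\in\Psi^{\epsilon,-1+\epsilon},\qquad H_p\phi\in S^{1+\epsilon,-1+\epsilon}.
\end{equation}
The remainder contains the contribution of the matrix-valued $\Psi^{1,0}$ part of $P$. In particular $P_W\in\Psi^{2,0}$ has constant order.

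\subsection{The estimate}\label{ss:est}
Put $\theta=0$ if $s$ is constant and $p_0$ is non-trapping in all directions. Otherwise put $\theta=\frac12$ if $s$ is constant, and $\theta=\frac34$ if it is not.

\begin{proposition}\label{prop:est}
For each weight of type \textup{(A)} or \textup{(B)} there is $C$ such that for $\Im z>0$ and $v\in\cS$,
\begin{equation}\label{eq:est}
\Im z\,\|v\|^2+\|v\|^2_{\frac12,-\frac{1+\delta}2}\le C\Big(|\jb{f,v}|+\jb z^{\theta-\frac32}\|f\|^2_{-\frac12,0}+\jb z^\theta\|v\|^2_{0,-\frac14}\Big).
\end{equation}
Here $f$ is either $(P_W-z)v$ or $(P_W^*-\bar z)v$.
\end{proposition}

\begin{proof}
\step1 Let $a\in S^{0,0}$ be real and scalar, supported where $|\xi|\ge\frac12$ and $|p|\gtrsim|\xi|^2$, and equal to $1$ outside $\mathcal O$ for $|\xi|\ge1$. If $\theta=0$ take $a=0$. Put $Q=\Op(a)$. We have everywhere
\[
|H_p\phi|+|\tilde p|\lesssim\jb\xi r^{-1}(1+\log r+\log\jb\xi),
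\]
and the last logarithm is absent when $s$ is constant. With \eqref{eq:pos} this shows that, for large $C$,
\[
-H_p\phi-\tilde p-\jb\xi r^{-1-\delta}+Cr^{-\frac12}\big(1+a^2\jb\xi^{2\theta}\big)\ge0
\]
everywhere. This symbol belongs to $S^{\frac32,-\frac12}$. We apply (C2) to it, and use \eqref{eq:conj} with $\epsilon=\frac15$:
\[
c_1\|v\|^2_{\frac12,-\frac{1+\delta}2}\le-\Im\jb{P_Wv,v}+C\Big(\|Qv\|^2_{\theta,-\frac14}+\|v\|^2_{0,-\frac14}+\|v\|^2_{\frac14,-\frac34}+\|v\|^2_{\frac1{10},-\frac25}\Big)
\]
with $c_1>0$. By interpolation, the last two norms are at most $\epsilon'\|v\|_{\frac12,-1}+C_{\epsilon'}\|v\|_{0,-\frac14}$ for any $\epsilon'>0$, so they can be absorbed. For either choice of $f$ we have $\Im z\|v\|^2-\Im\jb{P_Wv,v}\le|\jb{f,v}|$. It remains to bound $Qv$.

\step2 We have $P_W-\Op(\vartheta p)\in\Psi^{\frac32,0}$. Repeated division by $p$ on $\supp a$ therefore gives $Q=GP_W+G'$ with $G,G'\in\Psi^{-2,0}$. Put $\mu=\jb z^{1/2}$, and let $\Pi=\Op(\vartheta(|\xi|/\mu))$ be a cutoff to frequencies above $\mu/2$. For the first choice of $f$,
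\[
Qv=(1-\Pi)Qv+\Pi Gf+\Pi(zG+G')v.
\]
The family $\mu^{-\theta}(1-\Pi)$ is bounded in $\Psi^{-\theta,0}$, and $\mu^k\Pi$ is bounded in $\Psi^{k,0}$ for $k\ge0$. Hence
\[
\|Qv\|_{\theta,-\frac14}\lesssim\big(\mu^\theta+\mu^{\theta-2}\jb z\big)\|v\|_{0,-\frac14}+\mu^{\theta-\frac32}\|f\|_{-\frac12,0}.
\]
The same argument applies to $P_W^*-\bar z$. This proves \eqref{eq:est}.
\end{proof}

\section{Resolvent estimates}\label{s:res}

\subsection{Fredholm property}
Fix a weight of type (A), and set
\[
\cX=L^2\cap H^{\frac12,-\frac12},\qquad\cX^*=L^2+H^{-\frac12,\frac12},\qquad\cD_W=\{v\in\cX:P_Wv\in\cX^*\}.
\]
We give $\cD_W$ the graph norm. Note that $\cX\subset\cX^*\subset H^{-\frac12,0}$.

\begin{proposition}\label{prop:fred}
For $\Im z>0$ the operator $P_W-z:\cD_W\to\cX^*$ is Fredholm of index $0$. Its inverse is meromorphic in $z$, with polar parts of finite rank. For some $C$, the inverse exists and is uniformly bounded on $L^2$ in the region $\Im z\ge C\jb z^\theta$.
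\end{proposition}

\begin{proof}
By (C1) the commutators $[P_W,J_\epsilon]$ are bounded in $\Psi^{1,-1}$, hence uniformly bounded from $\cX$ to $\cX^*$. They tend to $0$ on the dense subspace $\cS$, so they tend to $0$ strongly. Thus $J_\epsilon v\to v$ in $\cD_W$ for $v\in\cD_W$, and \eqref{eq:est} extends to $\cD_W$. It gives
\[
\|v\|_{\cX}\le C_z\big(\|(P_W-z)v\|_{\cX^*}+\|v\|_{0,-\frac14}\big).
\]
By (C4), $P_W-z$ has closed range and finite-dimensional kernel. The same holds for $P_W^*-\bar z$, whose kernel in $\cX$ contains the annihilator of that range. So $P_W-z$ is Fredholm.

If $\Im z\ge C\jb z^\theta$ with $C$ large, the last term of \eqref{eq:est} is absorbed by the first. Then both kernels vanish and $\|v\|\lesssim\|f\|$. This region is non-empty because $\theta<1$, so the analytic Fredholm theorem applies.
\end{proof}

\subsection{The resolvent on Schwartz sections}

\begin{lemma}\label{lem:trade}
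Let $s,l\in\rr$ and $\Im z>0$. If $u\in H^{s,l}$ and $f=(P-z)u\in\cS$, then $u\in H^{s-\frac12,l+\frac12}$, and
\[
(\Im z)^{\frac12}\|u\|_{s-\frac12,l+\frac12}\lesssim\|u\|_{s,l}+\|f\|_{s-1,l+1}.
\]
\end{lemma}

\begin{proof}
Let $A\in\Psi^{s-\frac12,l+\frac12}$ be invertible with scalar principal symbol, and put $v=J_\epsilon Au\in\cS$. Then
\[
\Im z\,\|v\|^2=\jb{(\Im P)v,v}-\Im\jb{J_\epsilon Af+[P,J_\epsilon A]u,v}.
\]
On the right, $v$ is bounded in $H^{\frac12,-\frac12}$ and the other entries are bounded in $H^{-\frac12,\frac12}$. The bounds are $C(\|u\|_{s,l}+\|f\|_{s-1,l+1})$, uniformly in $\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:res}
Under Hypothesis \ref{hyp}, assertions \textup{(a)} and \textup{(b)} of Theorem \ref{thm1} hold. The polar parts of $R(z)=(P-z)^{-1}$ have finite rank and map $\cS'$ to $\cS$.
\end{theorem}

\begin{proof}
\step1 Let $\Im z>0$. For a large integer $k$, take the weight of type (A) with $s=4k$ and $\sigma=2k$, and put $R_k(z)=W^{-1}(P_W-z)^{-1}W$. Since $|\ell|\le1$,
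\[
H^{4k+2,2k+1}\subset W^{-1}\cD_W\subset H^{4k,-2k}.
\]
Applying Lemma \ref{lem:trade} $6k$ times, we see that $R_k(z)$ maps $\cS$ to $H^{k,k}$. The constants are locally uniform in $z$, so $R_k$ is meromorphic as a family of such maps.

If $k'\ge4k+2$ and $f\in\cS$, then $R_{k'}(z)f$ solves $(P-z)u=f$ in the space $W^{-1}\cD_W$ belonging to $k$. So it equals $R_k(z)f$ away from the poles. Hence all $R_k$ restrict to one meromorphic family $R(z)$ on $\cS$. Since $\cS$ is dense in $\cX^*$, they have the same poles, of the same orders. It follows that $R(z):\cS\to\cS$ is meromorphic, has polar parts of finite rank, and inverts $P-z$. By Proposition \ref{prop:fred} the poles satisfy $\Im z\le C\jb z^\theta$. Together with Example \ref{ex:mink}, this is (b). The lower half-plane is covered by passing to $-P$.

\step2 Apply Step 1 to $P^*$ and take adjoints. This gives a meromorphic, weakly continuous inverse of $P-z$ on $\cS'$, which necessarily extends $R(z)$. Since $\cS$ is weakly dense in $\cS'$, the poles are the same, and each polar coefficient has the same finite-dimensional range in $\cS$ as before.

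Finally, let $u\in\cS'$ solve $Pu=z_0u$ with $\Im z_0\neq0$. Then $R(z)u=u/(z_0-z)$, so $u=-\res_{z=z_0}R(z)u\in\cS$.
\end{proof}

For $s\in C^\infty(\bS)$, let $\|\cdot\|_{(s)}$ be the Sobolev norm of variable order $s$ on sections supported in a fixed compact subset of $M^\circ$. The next bound is the only global estimate used in the computation of the residues.

\begin{corollary}\label{cor:unif}
Let $Z$ be a closed set without resonances on which $\Im z\gtrsim\jb z$. If $Vs\le0$ near $\Sigma$, then for $f,v$ supported in a fixed compact subset of $M^\circ$,
\begin{equation}\label{eq:unif}
|\jb{R(z)f,v}|\le C\|f\|_{(s)}\|v\|_{(-s)},\qquad z\in Z.
\end{equation}
\end{corollary}

\begin{proof}
Take a weight of type (A) with this $s$ and with $\sigma$ large. For $z\in Z$, the operator $P_W-z$ has index $0$ and is injective by Theorem \ref{thm:res}. So it is invertible, with inverse $WR(z)W^{-1}$. This inverse is uniformly bounded on $L^2$, by Proposition \ref{prop:fred} for large $z$ and by continuity for bounded $z$. Finally, $\|Wf\|\lesssim\|f\|_{(s)}$ and $\|(W^*)^{-1}v\|\lesssim\|v\|_{(-s)}$.
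\end{proof}

\subsection{The $L^2$ spectrum}

\begin{theorem}\label{thm:L2}
Assume in addition that $\Im P\in\Psi^{1,-1-\delta}$ for some $\delta>0$, and let $\overline P$ be the $L^2$ closure of $P$ acting on test sections. Then the non-real spectrum of $\overline P$ is $\Res(P)$, and its resolvent is meromorphic in $\cc\setminus\rr$. Moreover, $\|(\overline P-z)^{-1}\|\lesssim|\Im z|^{-1}$ outside a region as in Theorem \ref{thm1}\textup{(b)}.
\end{theorem}

\begin{proof}
We may assume $\delta\le1$ and $\Im z>0$. Take a weight of type (B), so that $W^{\pm1}\in\Psi^{0,0}$. Then \eqref{eq:est} gives
\[
\|u\|+\|u\|_{\frac12,-1}\le C_z\big(\|(P-z)u\|+\|u\|_{0,-\frac14}\big)
\]
for test sections, and hence on the domain of $\overline P$. By (C4), $\overline P-z$ has closed range and finite-dimensional kernel.

The domain contains $\cS$. If $z\notin\Res(P)$, Theorem \ref{thm:res} therefore shows that $\overline P-z$ is injective and has dense range, so it is invertible. By constancy of the index, $\overline P-z$ is Fredholm for all $\Im z>0$. Its inverse is thus meromorphic, and has a pole wherever $R(z)$ does. The norm bound follows from \eqref{eq:est}, since $\theta\le\frac12$.
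\end{proof}

\subsection{Order functions}
We now construct the functions $s$ to be used in \eqref{eq:unif}.

\begin{lemma}\label{lem:order}
Let $K\subset\bS^\circ$ be compact and $q\in\bS^\circ\setminus K$. If $q\in\Sigma$, assume that the backward orbit of $q$ does not meet $K$. Then there is $m\in C^\infty(\bS)$ with $Vm\le0$ near $\Sigma$, $m(q)>1$, and $m<-1$ on $K$.
\end{lemma}

\begin{proof}
By an affine change of $m$, it suffices to arrange $m(q)=1$ and $m<1$ on $K$. If $q\notin\Sigma$, take a bump function supported away from $\Sigma\cup K$.

Let $q\in\Sigma$. Put $r_0=2\tilde r(q)$ and $m_+=\vartheta(h/c)\vartheta(\tilde r/r_0)$. Then $m_+(q)=0$, and $m_+=1$ on the open set $\mathcal N=\{h>c,\ \tilde r>r_0\}$. By \eqref{eq:riccati}, $Vm_+\ge0$ near $\Sigma$, and $\mathcal N\cap\Sigma$ is forward invariant. Every orbit in $\Sigma\cap\bS^\circ$ enters $\mathcal N$: convexity makes $\tilde r$ tend to infinity with $h$ eventually positive, and then $Vh\ge c^2$ as long as $h\le c$.

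The backward orbit of $q$ tends to infinity, so it is closed in $\bS^\circ$. Choose $0\le a\in C_c^\infty(\bS^\circ)$ which vanishes on that orbit and is positive on $K$. By compactness, $\Phi_{t_0}(\Sigma\cap\supp a)\subset\mathcal N$ for some $t_0>0$. Put
\[
m=(1-m_+)e^{-I},\qquad I=\int_0^{t_0}a\circ\Phi_{-t}\,dt.
\]
Then $m(q)=1$ and $m<1$ on $K$. Since $VI=a-a\circ\Phi_{-t_0}$, near $\Sigma$ we have $Vm\le(1-m_+)e^{-I}\,a\circ\Phi_{-t_0}$. The right-hand side is supported in the compact set $\Phi_{t_0}(\supp a)\setminus\mathcal N$, which is disjoint from $\Sigma$.
\end{proof}

\section{Dirac operators}\label{s:dirac}

\subsection{Setting and Bochner--Lichnerowicz formula}\label{ss:dirac}
Let $g$ be a scattering metric of signature $(+,-,\dots,-)$ on $M$. Let $E$ be a scattering Clifford module with Clifford connection $\nabla$, with the convention $\gamma(X)^2=-g(X,X)$, and let $\D=g^{jk}\gamma(e_j)\nabla_{e_k}$. The space $L^2$ is defined by $d\mathrm{vol}_g$ and by the positive form obtained from the indefinite form of $E$ by inserting $\gamma(e)$, where $e$ is a unit timelike scattering vector field. The Bochner--Lichnerowicz formula \cite[Thm.~3.52]{BGV}, whose proof does not depend on the signature, reads
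\begin{equation}\label{eq:BL}
P=-\D^2=g^{jk}\nabla_j\nabla_k-\tfrac14R_g-\mathbf F^E,\qquad R_g=g^{jk}\mathrm{Ric}_{jk}.
\end{equation}
So $P$ has leading symbol $p=-g^{-1}(\xi,\xi)$.

The condition $\Im P\in\Psi^{1,-1}$ is part of the setting of \cite[\S1.1, \S3.4]{DVW}. It is automatic when $\mathbf F^E=O(\rho)$, for instance for spinors, because $\nabla e=O(\rho)$ makes $\nabla$ unitary up to $O(\rho)$. Either of the assumptions (1) and (2) now gives Hypothesis \ref{hyp}, with $p_0$ the leading symbol of $P_0$. Thus Theorem \ref{thm1} is proved.

\subsection{Complex powers and local invariants}
Fix $\varepsilon>0$. Let $Z$ be a contour in the upper half-plane which avoids the resonances, passes from left to right below the cut $i[\varepsilon,\infty)$, and ends in two non-horizontal rays. For $\Re\alpha>0$ define
\begin{equation}\label{eq:power}
(P-i\varepsilon)^{-\alpha}=\frac1{2\pi i}\int_Z(z-i\varepsilon)^{-\alpha}R(z)\,dz,\qquad\arg(z-i\varepsilon)\in(-\tfrac{3\pi}2,\tfrac\pi2).
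\end{equation}
By \eqref{eq:unif} and the identity $R(z)=z^{-1}(R(z)P-1)$, the integral converges as an operator from test sections to distributions. In the situation of Theorem \ref{thm:L2} it converges in the $L^2$ operator norm. Moving a bounded part of $Z$ across resonances adds a smoothing operator of finite rank, by Theorem \ref{thm:res}.

Kernels are taken with respect to $d\mathrm{vol}_g$. Those we restrict to the diagonal are sums of a continuous kernel and a kernel whose wavefront set misses the conormal bundle of the diagonal. The latter is restricted by the pullback theorem \cite[Thm.~8.2.4]{Hor}. The result does not depend on the decomposition, since both restrictions are limits of the restrictions of mollified kernels.

\begin{theorem}\label{thm:zeta}
Let $P=-\D^2$ satisfy Hypothesis \ref{hyp}. For $\Re\alpha>\frac n2$ the restriction $(P-i\varepsilon)^{-\alpha}(x,x)$ exists. It continues meromorphically to $\cc$ with values in distributions on $M^\circ$, and with values in $C^\infty$ near any point through which no null geodesic passes twice. The poles are at most simple, they lie at $\frac n2-k$ for $k=0,1,\dots$, and
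\begin{equation}\label{eq:residues}
\res_{\alpha=\frac n2-k}(P-i\varepsilon)^{-\alpha}(x,x)=\frac{i}{(4\pi)^{\frac n2}\Gamma(\frac n2-k)}\sum_{j=0}^k\frac{(i\varepsilon)^{k-j}}{(k-j)!}\,u_j(x,x).
\end{equation}
Here the $u_j$ are the Hadamard coefficients, with $u_0(x,x)=1$ and $u_1(x,x)=\frac1{12}R_g+\mathbf F^E$.
\end{theorem}

For even $n$, the factor $1/\Gamma(\frac n2-k)$ vanishes when $k\ge\frac n2$. So Theorem \ref{thm2} follows.

\begin{proof}
\step1 \emph{The parametrix.} Fix $x_0\in M^\circ$ and a small convex normal neighborhood $\Omega$ of it. For $x=\exp_yw$ in $\Omega$, put $\Theta(x,y)=g_y(w,w)$. Let $\mu(x,y)$ be the volume density in the normal coordinates $w$, and let $X=w\cdot\partial_w$. By the Gauss lemma, $\operatorname{grad}_x\Theta=2X$ and $\square_x\Theta=2n+2X\log\mu$. With $i^\beta=e^{i\pi\beta/2}$, set
\[
k_t(x,y)=i(4\pi it)^{-\frac n2}e^{-i\Theta(x,y)/4t},\qquad t>0.
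\]
For a section $u$, \eqref{eq:BL} gives
\[
(-i\partial_t+P)\big(k_t(it)^ju\big)=k_t\Big((it)^{j-1}\big(\nabla_X+j+\tfrac12X\log\mu\big)u+(it)^jPu\Big).
\]
Trivialize $E$ by parallel transport along the geodesics from $y$, and define smooth kernels by
\[
u_0=\mu^{-\frac12},\qquad u_j(w)=-\mu^{-\frac12}(w)\int_0^1\tau^{j-1}\big(\mu^{\frac12}Pu_{j-1}\big)(\tau w)\,d\tau.
\]
They solve $(\nabla_X+j+\frac12X\log\mu)u_j=-Pu_{j-1}$, where $u_{-1}=0$. Hence $Y_t=k_t\sum_{j\le N}(it)^ju_j$ satisfies
\[
(-i\partial_t+P)Y_t=k_t(it)^NPu_N.
\]
By stationary phase, $Y_tf\to f$ in $C^\infty(\Omega)$ as $t\to0$, for $f\in C_c^\infty(\Omega)$.

We have $u_0=1+\frac1{12}\mathrm{Ric}(w,w)+O(|w|^3)$. In our trivialization, the connection form and its divergence vanish at $w=0$. So \eqref{eq:BL} gives
\[
u_1(y,y)=-(Pu_0)(y,y)=-\tfrac16R_g+\tfrac14R_g+\mathbf F^E,
\]
as claimed.

Choose a neighborhood $U$ of $x_0$ and $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ near $\overline U$. Put $H(z)=i\int_0^1e^{itz}\chi_0Y_t\,dt$. Integration by parts in $t$ gives $(P-z)H(z)=1+B_1(z)+B_2(z)$ on $C_c^\infty(U)$, where
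\[
B_1(z)=-e^{iz}\chi_0Y_1+i\int_0^1e^{itz}\chi_0k_t(it)^NPu_N\,dt,\qquad
B_2(z)=i\int_0^1e^{itz}[P,\chi_0]Y_t\,dt.
\]
Therefore, on $C_c^\infty(U)$,
\begin{equation}\label{eq:split}
R(z)=H(z)-R(z)B_1(z)-R(z)B_2(z).
\end{equation}
We insert the three terms in \eqref{eq:power} one at a time.

\step2 \emph{The main term.} Hankel's formula for $1/\Gamma$, in the variable $it(z-i\varepsilon)$, gives
\[
\frac1{2\pi i}\int_Z(z-i\varepsilon)^{-\alpha}\,ie^{itz}\,dz=\frac{i^\alpha}{\Gamma(\alpha)}t^{\alpha-1}e^{-\varepsilon t}.
\]
Since $\int_0^1|e^{itz}|\,dt\lesssim|z|^{-1}$ on $Z$, Fubini's theorem applies on test sections. So $H(z)$ contributes $i^\alpha\Gamma(\alpha)^{-1}\int_0^1t^{\alpha-1}e^{-\varepsilon t}\chi_0Y_t\,dt$. For $\Re\alpha>\frac n2$ this operator has a continuous kernel, whose value at $(x,x)$ for $x\in U$ is
\[
\frac{i}{(4\pi)^{\frac n2}\Gamma(\alpha)}\sum_{j\le N}i^{\alpha+j-\frac n2}u_j(x,x)\int_0^1t^{\alpha+j-\frac n2-1}e^{-\varepsilon t}\,dt.
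\]
Expanding $e^{-\varepsilon t}$ gives the meromorphic continuation, with residues \eqref{eq:residues} for $k\le N$. It remains to show that the other two terms contribute no poles.

\step3 \emph{The regular error.} A derivative in $(x,y)$ costs at most a factor $t^{-1}$ in the integral defining $B_1$. So if $N\ge2\nu+\frac n2$, the kernel of $B_1(z)$ is $O(|z|^{-\nu})$ in $C^\nu$ for $z\in Z$. Apply \eqref{eq:unif} with constant $s$ to the compactly supported sections $\partial_y^\gamma B_1(z,\cdot,y)$, and use Sobolev embedding. We find that for any $\nu$ and all large $N$, the kernel of $R(z)B_1(z)$ is $O(|z|^{-\nu})$ in $C^\nu(U\times U)$. Its contribution is then holomorphic in $\Re\alpha>1-\nu$, with values in $C^\nu$.

\step4 \emph{The cutoff error.} On $U$ we use an orthonormal frame of $E$ and coordinates in which $d\mathrm{vol}_g=dx$. For real $\psi\in C_c^\infty(U)$, let $e_\xi$ be $\psi(x)e^{ix\cdot\xi}$ times a frame vector. The quantities
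\[
T(z;\xi,\eta)=\jb{R(z)B_2(z)e_\eta,e_\xi}
\]
are the matrix entries of the Fourier transform of the kernel of $\psi R(z)B_2(z)\psi$ at $(\xi,-\eta)$. The section $(P-z)R(z)B_2e_\eta=B_2e_\eta$ vanishes on $U$. Hence $R(z)B_2e_\eta=z^{-j}P^jR(z)B_2e_\eta$ on $U$ for all $j$, and \eqref{eq:unif} gives
\begin{equation}\label{eq:T}
|T(z;\xi,\eta)|\lesssim|z|^{-j}\,\|B_2(z)e_\eta\|_{(s)}\,\|(P^*)^je_\xi\|_{(-s)}
\end{equation}
for $z\in Z$, whenever $Vs\le0$ near $\Sigma$. Furthermore,
\begin{equation}\label{eq:B2}
B_2(z)e_\eta(x)=\int_0^1e^{itz}t^{-\frac n2-1}\int e^{i(y\cdot\eta-\Theta(x,y)/4t)}a(t,x,y)\psi(y)\,dy\,dt,
\end{equation}
where $a$ is smooth up to $t=0$ and supported in $x\in A:=\supp d\chi_0$. On $A\times\overline U$ we have $x\ne y$, so neither $d_x\Theta$ nor $d_y\Theta$ vanishes.

We use the following consequence of non-stationary phase. If $\varphi$ is real, $d\varphi\ne0$ on $\supp a'$, and $s\le-\nu\leq0$ near $\{(x,d\varphi(x)):x\in\supp a'\}$, then
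\begin{equation}\label{eq:wkb}
\|a'e^{i\lambda\varphi}\|_{(s)}\lesssim\lambda^{-\nu},\qquad\lambda\ge1,
\end{equation}
uniformly for compact families of smooth amplitudes and phases. With $s=-n$ and $\lambda=1/t$, this shows that $\|B_2(z)e_\eta\|_{(-n)}\lesssim1$. So for every $j$,
\begin{equation}\label{eq:poly}
|T(z;\xi,\eta)|\lesssim|z|^{-j}\jb\xi^{2j+n}.
\end{equation}

\smallskip\noindent\emph{Claim.} Let $q_1,q_2$ lie in the fiber of $\bS$ over $x_0$. If $q_2\in\Sigma$, assume that $q_1\ne\Phi_tq_2$ for all $t>0$. Then for $\supp\psi$ close enough to $x_0$ and $\xi,\eta$ in small cones around $q_1,q_2$, the function $T$ decreases rapidly in $(z,\xi,\eta)$.

\smallskip
To prove this, consider the compact set
\[
K=\{(x,-d_x\Theta(x,x_0)):x\in A,\ d_y\Theta(x,x_0)\text{ has direction }q_2\}\subset\bS^\circ.
\]
The geodesic from $y$ to $x$ lifts to an integral curve of $H_p$ which runs from $(y,\frac14d_y\Theta)$ to $(x,-\frac14d_x\Theta)$. So $K$ lies on the strictly forward orbit of $q_2$, and it contains no point over $x_0$. Lemma \ref{lem:order} therefore applies to $K$ and $q_1$. We take $s=\nu m$, with $\nu\ge n$ arbitrary. The neighborhoods below do not depend on $\nu$. Since $m>1$ near $q_1$, \eqref{eq:wkb} gives
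\[
\|(P^*)^je_\xi\|_{(-s)}\lesssim\jb\xi^{2j-\nu}.
\]

By the definition of $K$, a partition of unity in $x$ splits $a=a_1+a_2$ so that, for $y$ near $x_0$:
\begin{itemize}
\item on $\supp a_1$ we have $m(x,-d_x\Theta)<-1$;
\item on $\supp a_2$ the direction of $d_y\Theta$ stays away from a small cone around $q_2$.
\end{itemize}
Let $\eta$ be in that cone. For $a_2$, and also for $a_1$ when $t|\eta|$ exceeds a large constant, the $y$-gradient of the phase in \eqref{eq:B2} has size at least a constant times $|\eta|+t^{-1}$. The inner integral is then $O((|\eta|+t^{-1})^{-\infty})$ in $C_c^\infty$. In the remaining case $|\eta|\lesssim t^{-1}$, and \eqref{eq:wkb} bounds its $(s)$-norm by $Ct^\nu$. In all cases that norm is $O(t^n\jb\eta^{n-\nu})$. Thus $\|B_2(z)e_\eta\|_{(s)}\lesssim\jb\eta^{n-\nu}$, and \eqref{eq:T} proves the claim.

\step5 \emph{Conclusion.} Suppose first that no null geodesic passes twice through $x_0$. Then the claim applies to all pairs $(q_1,q_2)$. By compactness, the kernel of $R(z)B_2(z)$ is $O(|z|^{-\infty})$ in $C^\infty$ on a neighborhood of $(x_0,x_0)$ which does not depend on $N$. Its contribution to \eqref{eq:power} is smooth there and entire in $\alpha$.

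For a general $x_0$ the claim still applies to all pairs with $q_1=q_2$, because no null orbit is periodic. So, for $\psi$ of small support, $T$ decreases rapidly in a conic neighborhood of $\{\xi=\eta\}$. Together with \eqref{eq:poly}, this shows that the contribution of $R(z)B_2(z)$ satisfies the wavefront condition above. Its restriction to the diagonal, tested against $\psi^2\varphi$ with $\varphi\in C_c^\infty(U)$, is
\[
\frac{(2\pi)^{-2n}}{2\pi i}\int_Z\iint(z-i\varepsilon)^{-\alpha}\,T(z;\xi,\eta)\,\widehat\varphi(\eta-\xi)\,d\xi\,d\eta\,dz.
\]
Outside the conic neighborhood, $\widehat\varphi(\eta-\xi)$ decreases rapidly and \eqref{eq:poly} applies. So the integral converges absolutely and locally uniformly for all $\alpha$, and is entire.

Since $\nu$ in Step 3 is arbitrary, the theorem follows from \eqref{eq:split}.
\end{proof}

\subsection{An example with $L^2$ spectrum $\cc$}\label{ss:counter}
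We construct a metric which is flat near a null line, but for which parallel transport along that line is an unbounded boost.

\begin{proof}[Proof of Theorem \ref{thm3}]
\step1 Write the Minkowski metric as $du\,dv-dy^2$, with $y\in\rr^{n-2}$. For $n=2$, omit $y$ and the factors depending only on it. Let $\omega(u)$ be smooth and non-decreasing, equal to $0$ for $u\le1$ and to $\log u$ for $u\ge2$. Let $\chi_1\in C_c^\infty(\rr^{n-1})$ equal $1$ on the ball of radius $10$. For $0<\kappa<1$ put
\[
g_\kappa=du\,(dv+\kappa k\,du)-dy^2,\qquad k=\omega'(u)\,v\,\chi_1(v/u,y/u).
\]
The function $k$ is smooth, and homogeneous of degree $0$ outside a compact set. So $g_\kappa$ is a scattering metric on $\overline{\rr^n}$, and it tends to the Minkowski metric in $C^\infty(\overline{\rr^n})$ as $\kappa\to0$. Trivialize the spinor bundle by the scattering null frame $(\partial_u-\kappa k\partial_v,\partial_v,\partial_y)$. Then $P=-\D^2$ differs from the Minkowski operator by $O(\kappa)$ in $\Psi^{2,0}$, so (2) holds for small $\kappa$.

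In the region $\mathcal C=\{|v|<2,\ |y|<4\jb u\}$ we have $k=\omega'v$. There the coordinates
\[
\tilde u=\int_0^ue^{-\kappa\omega},\qquad\tilde v=e^{\kappa\omega}v
\]
give $g_\kappa=d\tilde u\,d\tilde v-dy^2$. The parallel vector fields
\[
\partial_{\tilde u}=e^{\kappa\omega}(\partial_u-\kappa k\partial_v),\qquad\partial_{\tilde v}=e^{-\kappa\omega}\partial_v
\]
arise from the scattering frame by a boost of rapidity $\kappa\omega$. Its lift to spinors has eigenvalues $e^{\pm\kappa\omega/2}$. Hence there is a parallel spinor $\mathbf s$ on $\mathcal C$ with
\[
|\mathbf s|^2\asymp e^{\kappa\omega}\asymp(1+\max(\tilde u,0))^{\kappa'},\qquad\kappa'=\kappa/(1-\kappa)>0.
\]
For scalar $F$ supported in $\mathcal C$ we have $P(F\mathbf s)=(\square F)\mathbf s$, where $\square=4\partial_{\tilde u}\partial_{\tilde v}-\Delta_y$.

\step2 Fix $z$ with $\Im z>0$. Take non-zero smooth functions $a(\tilde v)$ and $a_1(y)$ supported in the unit balls. Take $\chi_2(y)$ equal to $1$ for $|y|\le2$ and supported in $|y|<3$. For $\lambda\ge1$ put $\tau=\tilde u/4\lambda$ and
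\[
F=e^{-i\lambda\tilde v}a(\tilde v)G,\qquad G(\tau,y)=\vartheta(\tau+2)\,\chi_2(y/\jb u)\,e^{iz\tau}\big(e^{i\tau\Delta_y}a_1\big)(y).
\]
Then $F\mathbf s$ is a Schwartz section supported in $\mathcal C$, and
\[
(\square-z)F=e^{-i\lambda\tilde v}\Big(a\,(-i\partial_\tau-\Delta_y-z)G+\lambda^{-1}a'\,\partial_\tau G\Big).
\]
For $|y|\ge2\jb u$, non-stationary phase in the kernel of $e^{i\tau\Delta_y}$ shows that $e^{i\tau\Delta_y}a_1$ and its derivatives are $O((|\tau|/|y|)^\infty)$. In that region $|\tau|/|y|\le1/\lambda$. So the cutoff $\chi_2$ changes the norms below only by $O(\lambda^{-\infty})$.

Apart from that cutoff, $(-i\partial_\tau-\Delta_y-z)G$ consists of the term containing $\vartheta'(\tau+2)$. This term is supported in $-2\le\tau\le-1$, where $|\mathbf s|\asymp1$. The volume density is $2\lambda\,d\tau\,d\tilde v\,dy$. Using the range $1\le\tau\le2$ for the lower bound, we obtain
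\[
\|(P-z)(F\mathbf s)\|^2\lesssim\lambda+\lambda^{\kappa'-1},\qquad\|F\mathbf s\|^2\gtrsim\lambda^{1+\kappa'}.
\]
Letting $\lambda\to\infty$ shows that $z$ is in the spectrum of $\overline P$. Replacing $F$ by $\overline F$ gives the same for $\bar z$. The spectrum is closed, so it is $\cc$.
\end{proof}

For these metrics with small $\kappa$, Theorem \ref{thm1}(a),(b) and Theorem \ref{thm2} still apply. Only the boundedness of $R(z)$ on $L^2$ fails.

\end{document}
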